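\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main_thm}{Theorem \ref{thm:main}}
\newtheorem*{sharp_thm}{Theorem \ref{thm:sharp}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Veering triangulations admit angle structures\\ with all angles at least $\pi/(2d^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

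\begin{document}
\maketitle

\begin{abstract}
Hodgson, Rubinstein, Segerman and Tillmann proved that every veering triangulation has a strict angle structure. Futer and Gu\'eritaud found one with all angles at least $\pi/(12d^2)$, where $d$ is the largest one-sided degree of an edge. We show that the best possible constant in this bound is $\pi/2$. More precisely, for $d\ge 3$ all angles can be made at least $\pi/(2d^2-6d+6)$, and we construct layered examples on which every angle structure has an angle at most $\pi/(2d^2-7d+9)$.
\end{abstract}

\section{Introduction}

Angle structures are a linear means of passing from the combinatorics of an ideal triangulation to the geometry of a 3-manifold. A strict angle structure certifies that the manifold is hyperbolic, and a lower bound on its angles limits the size of a normal surface of given Euler characteristic. Hodgson, Rubinstein, Segerman and Tillmann~\cite{hrst} generalised Agol's veering taut triangulations~\cite{agol}, and used normal surface theory to prove that all veering triangulations carry strict angle structures. These triangulations need not be geometric~\cite{his}, but one can still ask how far from flat their tetrahedra can be made.\\

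In this paper we answer that question, with the optimal constant. Throughout, $M$ is the interior of a compact oriented 3--manifold whose boundary consists of tori, and $\tri$ is an ideal triangulation of $M$.

\begin{defn}
A {\bf generalised angle structure} gives each pair of opposite edges of each tetrahedron a real number, its angle, so that the three angles of a tetrahedron sum to $\pi$ and the angles around an edge of $\tri$ sum to $2\pi$. It is {\bf strict} if all angles are positive, and {\bf taut} if all lie in $\{0,\pi\}$.
\end{defn}

\begin{defn}[\cite{hrst}]
A {\bf veering triangulation} is an ideal triangulation with a taut angle structure and a red and blue colouring of its edges, such that at each vertex of each tetrahedron one sees a $\pi$--edge, a blue $0$--edge and a red $0$--edge, in the cyclic order fixed by the orientation. The two $\pi$ angles at an edge $e$ split the $0$ angles at $e$ into two {\bf sides}. The number of angles in a side is a {\bf one-sided degree} of $e$.
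\end{defn}

Write $d(\tri)$ for the largest one-sided degree. Futer and Gu\'eritaud~\cite{fg} gave a constructive proof of the theorem of~\cite{hrst}, in which all angles are at least $\pi/(12\,d(\tri)^2)$. To our knowledge this is the best bound in the literature. They observed that the quadratic order cannot be improved, and that the constant $\pi/12$ probably can.

We will see that $d(\tri)\ge 2$ always, and that if $d(\tri)=2$ then all angles can be taken to be $\pi/3$. Our main result, proved in Section~\ref{sec:main}, covers the remaining cases.

\begin{thm}\label{thm:main}
Let $d\ge 3$. A veering triangulation with all one-sided degrees at most $d$ admits a strict angle structure in which every angle is at least
$$\frac{\pi}{2d^2-6d+6}.$$
\end{thm}

The angles are given by a closed formula, which counts rectangular arrays of tetrahedra at each edge. In Section~\ref{sec:examples} we show that the theorem is exact for $d=3$ and asymptotically exact for large $d$. The examples are {\bf layered}: they are built from a triangulated surface by a sequence of diagonal exchanges. In particular they are taut in the sense of Lackenby~\cite{lackenby}, and so lie in Agol's original class.

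\begin{thm}\label{thm:sharp}
For each $d\ge 3$ there is a layered veering triangulation $\tri_d$, with largest one-sided degree $d$ and largest edge degree $d+4$, on which every generalised angle structure has an angle at most
$$\frac{\pi}{2d^2-7d+9}.$$
\end{thm}

\begin{cor}\label{cor:constant}
Every veering triangulation $\tri$ admits a strict angle structure with all angles at least $\pi/(2\,d(\tri)^2)$. The constant $\pi/2$ cannot be increased, even for layered triangulations.
\end{cor}

Futer and Gu\'eritaud also state their bound with $e_{\max}-3\ge d(\tri)$ in place of $d(\tri)$, where $e_{\max}$ is the largest edge degree. The two theorems show that $\pi/2$ is the best constant in that form as well.

The key step in \cite{hrst} is that a non-zero, non-negative solution to the $Q$--matching equations must use a horizontal quadrilateral (see Section~\ref{sec:definitions} for these terms). We obtain an effective version.

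\begin{cor}\label{cor:normal}
Let $\tri$ and $d$ be as in Theorem~\ref{thm:main}, and put $K=2d^2-6d+6$.
\begin{enumerate}
\item In a non-negative solution to the $Q$--matching equations, the horizontal quadrilateral types carry at least $1/K$ of the total weight.
\item A closed normal surface $S$ has at most $-K\chi(S)$ quadrilateral discs.
\end{enumerate}
Both statements fail for $\tri_d$ if $K$ is replaced by a number less than $2d^2-7d+9$.
\end{cor}

The denominators in the two theorems differ by $d-3$, and their ratio never exceeds $13/12$. We have not determined the exact extremal value for $d\ge 4$.

\begin{que}
What is the best possible linear term in the denominator in Theorem~\ref{thm:main}?
\end{que}


\section{Definitions}\label{sec:definitions}

In this section $\tri$ is veering, with taut angle structure $\alpha_0$. Simplices may be singular. The edges of a face or tetrahedron are always those of the simplex before identifications, and the faces and tetrahedra around an edge are listed with multiplicity. The lemmas of this section are known (compare \cite{fg, hrst, lmt}); we prove them in the form we need.

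\subsection{Quadrilateral types and edge deformations}

A normal quadrilateral type $q$ in a tetrahedron is {\bf dual} to the two edges it misses, and we write $\alpha(q)$ for the angle at those edges. It is {\bf horizontal} if $\alpha_0(q)=\pi$. As in \cite{hrst}, let $\tau$ be the cyclic permutation of the three types in each tetrahedron given by the orientation. If $q$ is horizontal, then $\tau q$ is dual to the blue $0$--edges and $\tau^2q$ to the red $0$--edges. The {\bf $Q$--matching equation} of an edge $e$ is
$$\sum_i (x_{\tau q_i}-x_{\tau^2q_i})=0,$$
where $q_1,\dots,q_k$ are the types dual to $e$ in the tetrahedra around $e$.

For a real function $z$ on the edges of $\tri$, let $z(q)$ be the sum of its values on the two edges dual to $q$. The following combines the leading--trailing deformations about edges used in \cite{fg}.

\begin{lemma}\label{lem:deform}
For every $z$, the formula $\alpha(q)=\alpha_0(q)+z(\tau q)-z(\tau^2q)$ defines a generalised angle structure.
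\end{lemma}

\begin{proof}
The three changes in a tetrahedron sum to zero. Let $pp'$ be an edge, surrounded by tetrahedra $pp'c_ic_{i+1}$ with $i$ taken cyclically. These are coherently oriented. So, for a suitable direction of travel, every $\tau q_i$ is dual to $pc_i$ and $p'c_{i+1}$, and every $\tau^2q_i$ is dual to $p'c_i$ and $pc_{i+1}$. The $i$th angle then changes by $D_i-D_{i+1}$, where $D_i=z(pc_i)-z(p'c_i)$, and these changes sum to zero.
\end{proof}

\subsection{Hinges and squares}

A tetrahedron is a {\bf hinge} if its two $\pi$--edges have different colours. Otherwise we call it a {\bf square}, and give it the colour of its $\pi$--edges. (Squares are elsewhere called non-hinge or fan tetrahedra.) Every face has edges of both colours. Its two edges of the same colour are {\bf major}, and the third is {\bf minor}.

\begin{lemma}\label{lem:face}
Suppose two veering tetrahedra are glued along a face, matching colours. The $\pi$--edge of either tetrahedron in this face is major. The orientations are coherent if and only if these two $\pi$--edges are different edges of the face.
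\end{lemma}

\begin{proof}
A face of a veering tetrahedron has one $\pi$--edge, one red $0$--edge and one blue $0$--edge, so the $\pi$--edge is major. The half-turns of the tetrahedron preserve these three roles and permute the faces transitively. Hence the roles occur in the same cyclic order around every face, with its boundary orientation. If the two $\pi$--edges coincide, then both tetrahedra assign the same roles and induce the same orientation on the face. Otherwise the assignments differ by a transposition, and the induced orientations are opposite.
\end{proof}

It follows that the two $\pi$ angles at an edge $e$ are not adjacent, and that $e$ is major in exactly four of the faces around it, namely those bounding the $\pi$ angles. These four faces cut a neighbourhood of $e$ into four {\bf quadrants}: the two $\pi$ angles and the two sides. A $0$ angle at $e$ is a whole side exactly when $e$ is major in both of its faces, that is, when its tetrahedron is a square of the colour of $e$.

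We picture a red square as a plane square whose corners are its four red edges, with each of its four faces joining two adjacent corners. It fills one quadrant at each corner. Two faces are opposite in this picture when they share their minor edge. Blue squares are treated in the same way. A {\bf row} is a sequence of squares, each glued to the next, in which each square is entered and left through opposite faces.

\begin{lemma}\label{lem:row}
We have $d(\tri)\ge 2$, and every row has at most $d(\tri)-2$ squares.
\end{lemma}

\begin{proof}
A row of $k$ squares crosses $k+1$ faces, counting the two at its ends; for $k=0$ take any single face. These faces are consecutive around their common minor edge, and none of them bounds a $\pi$ angle there. So that edge has $k+2$ consecutive $0$ angles.
\end{proof}

If $d(\tri)=2$ then there are no squares. All one-sided degrees are then two, all edges have degree six, and we may take every angle to be $\pi/3$.

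\subsection{Compasses and rectangles}

We move among the squares by transporting a compass, as is done on a normal surface in \cite{hrst}. A {\bf compass} $v$ at an edge $e$ labels the four faces in which $e$ is major as north, east, south and west, cyclically in either direction, so that the north-west and south-east quadrants are the $\pi$ angles. There are four compasses at $e$, each determined by the label it gives to any one face.

Let $\cN v$ be the compass at the other major edge of the north face of $v$, for which this face is south. Define $\cE v$, $\cS v$ and $\cW v$ similarly. By Lemma~\ref{lem:face}, the compasses $v$ and $\cN v$ agree on which tetrahedron lies to the west of the face between them, and likewise for the other moves. So a square in the north-east quadrant of $v$ fills the south-east quadrant of $\cN v$, the north-west quadrant of $\cE v$, and the south-west quadrant of $\cE\cN v=\cN\cE v$.

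An $a\times b$ {\bf rectangle}, for $a,b\ge1$, is an array of squares, $a$ from west to east and $b$ from south to north, in which neighbours are glued along the face between them. A tetrahedron may occur in it more than once. Since the moves commute around each square, a compass can be transported consistently over a rectangle. A rectangle is determined by its size and the compass at a specified corner.


\section{Rectangles and angle structures}\label{sec:main}

We now prove the main result.

\begin{main_thm}
Let $d\ge 3$. A veering triangulation with all one-sided degrees at most $d$ admits a strict angle structure in which every angle is at least $\pi/(2d^2-6d+6)$.
\end{main_thm}

Put $m=d-2\ge1$, so that every row has at most $m$ squares. We first reduce the theorem to the following statement.

\begin{prop}\label{prop:weights}
There is a function $w$ from the edges of $\tri$ to $\{0,1,\dots,m^2\}$ with the following property. Suppose a tetrahedron has $\pi$--edges $e,e'$, and let $f,f'$ be its $0$--edges of the same colour as $e$. Then
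\begin{align}
w(f)+w(f')-w(e)-w(e')&\ge 2 &&\text{if the tetrahedron is a square,}\label{eq:square}\\
w(f)+w(f')-w(e)&\ge 1-2m &&\text{if the tetrahedron is a hinge.}\label{eq:hinge}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
$$\eps=\frac{\pi}{2m^2+2m+2}=\frac{\pi}{2d^2-6d+6},\qquad t(e)=\frac{\eps}{2}\Bigl(w(e)+m+\frac12\Bigr).$$
Apply Lemma~\ref{lem:deform} with $z=t$ on red edges and $z=-t$ on blue edges. Label a tetrahedron as in the proposition, and call its other two edges $g,g'$. Its angles are
\begin{align*}
\pi-t(f)-t(f')-t(g)-t(g') &\quad\text{at } e,e',\\
t(f)+t(f')-t(e)\mp t(e') &\quad\text{at } g,g',\\
t(g)+t(g')+t(e)\pm t(e') &\quad\text{at } f,f',
\end{align*}
with the upper signs for a square and the lower signs for a hinge.

Since $w\le m^2$, the first angle is at least $\pi-\eps(2m^2+2m+1)=\eps$. In a square, the second angle is at least $\eps$ by \eqref{eq:square}, and the third is at least $(2m+1)\eps$. In a hinge, \eqref{eq:hinge} and $w(e')\ge0$ show that the second angle is at least
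$$\frac{\eps}{2}\bigl((1-2m)+(2m+1)\bigr)=\eps.$$
The same bound for the third angle follows on exchanging $e$ and $e'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $v$ be a compass. Let $A(v)$ be the number of rectangles with north-east corner $v$. Call such a rectangle {\bf blocked} if it can be enlarged neither by a row along its north boundary nor by a row along its east boundary, and let $A^*(v)$ be the number of blocked ones. Similarly, let $B(v)$ count the rectangles with south-west corner $v$, and let $B^*(v)$ count those among them that can be enlarged neither to the south nor to the west. Define
\begin{equation}\label{eq:w}
w=A+B-\mu,\qquad\text{where }\mu=\min(A^*,B^*).
\end{equation}
Changing the compass at an edge either preserves or exchanges the pairs $(A,A^*)$ and $(B,B^*)$. So $w$ depends only on the edge. It is a non-negative integer.\\

\emph{Claim 1: We have $w\le m^2$.}\\

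Let $p\ge0$ be the length of the maximal row running west from the north-west quadrant of $v$, so that $p=0$ if this quadrant is not a square. Let $r\ge0$ be the length of the maximal row running south from the south-east quadrant.

An $a\times b$ rectangle counted by $A(v)$ has $a,b\le m$. If it is not blocked, then $a\le p$ or $b\le r$. Hence
$$A(v)-A^*(v)\le m^2-(m-p)(m-r).$$
Now take an $a\times b$ rectangle counted by $B(v)$. Its southernmost row continues west for $p$ more squares, and its westernmost row continues south for $r$ more squares. So $a\le m-p$ and $b\le m-r$, and therefore
$$B(v)\le (m-p)(m-r).$$
Adding gives $A+B-A^*\le m^2$. Turning the compass through a half-turn gives $A+B-B^*\le m^2$, and the claim follows.\\

Next fix a square, with a compass $v$ at its south-west corner. For a function $G$ of compasses, write
$$\Delta G=G(\cE\cN v)-G(\cN v)-G(\cE v)+G(v).$$
The $\pi$--edges of the square are at $\cN v$ and $\cE v$, so the left-hand side of \eqref{eq:square} is $\Delta w$.\\

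\emph{Claim 2: We have $\Delta A=1+A^*(v)$ and $\Delta B=1+B^*(\cE\cN v)$.}\\

For each $a,b\ge1$, we collect the contributions to $\Delta A$ of four possible rectangles:
\begin{center}
\begin{tabular}{cccc}
 & size & north-east corner & sign\\ \hline
$R_1$ & $a\times b$ & $\cE\cN v$ & $+$\\
$R_2$ & $(a-1)\times b$ & $\cN v$ & $-$\\
$R_3$ & $a\times (b-1)$ & $\cE v$ & $-$\\
$R_4$ & $(a-1)\times (b-1)$ & $v$ & $+$
\end{tabular}
\end{center}
If $a=b=1$, then only $R_1$ exists, and it contributes $1$. If $a=1<b$, then $R_2$ and $R_4$ do not exist, while $R_1$ exists exactly when $R_3$ does. The contribution is $0$, as it is when $b=1<a$.

Suppose $a,b\ge2$. If $R_4$ does not exist, then none of the four does. If it does, then $R_2$ is its enlargement to the north and $R_3$ its enlargement to the east. Moreover $R_1$ exists exactly when both $R_2$ and $R_3$ do, because our fixed square fills the remaining corner. So the contribution is $1$ if $R_4$ is blocked and $0$ otherwise. Summing over $a$ and $b$ gives the first identity, and a half-turn gives the second. This proves the claim.\\

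Since $\mu\ge0$, we have $\Delta\mu\le\mu(v)+\mu(\cE\cN v)\le A^*(v)+B^*(\cE\cN v)$. Claim 2 now gives $\Delta w\ge2$, which is \eqref{eq:square}.

Finally, consider a hinge with $\pi$--edge $e$, and choose a compass $v$ at $e$ having the hinge as its north-west quadrant. Then $f$ and $f'$ are the edges at $\cW v$ and $\cN v$. Let $k$ be the length of the maximal row running south from the south-west quadrant of $v$, and $l$ the length of the maximal row running east from the north-east quadrant.

Exactly $k$ of the rectangles counted by $A(v)$ have width one. Removing the easternmost row from the others gives distinct rectangles counted by $A(\cW v)$. Thus $A(v)\le A(\cW v)+k$, and similarly $B(v)\le B(\cN v)+l$. Since $w\ge\max(A,B)$ everywhere, we obtain
$$w(v)-w(\cW v)-w(\cN v)\le k+l-\mu(v).$$
This gives \eqref{eq:hinge} unless $k=l=m$. In that case, the $1\times m$ rectangle counted by $A(v)$ is blocked. It cannot be enlarged to the north because of the hinge. An enlargement to the east, together with the square in the north-east quadrant, would contain a row of $m+1$ squares. By symmetry, the $m\times1$ rectangle counted by $B(v)$ is counted by $B^*(v)$. So $\mu(v)\ge1$, and \eqref{eq:hinge} holds here too.
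\end{proof}

\begin{rmk}
Taking $t$ constant is the first step of the construction in \cite{fg}. It opens up the hinges but leaves a zero angle in each square. For once-punctured torus bundles, \eqref{eq:square} and \eqref{eq:hinge} are quantitative forms of Gu\'eritaud's concavity and hinge conditions~\cite{gueritaud}. The new ingredient is the solution \eqref{eq:w}.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:normal}, parts (1) and (2)]
Let $\alpha$ and $z$ be as in the proof of Theorem~\ref{thm:main}. If $x$ solves the $Q$--matching equations, then
$$\sum_q \bigl(\alpha(q)-\alpha_0(q)\bigr)x_q=\sum_q z(q)\,(x_{\tau^2q}-x_{\tau q})=0,$$
since the coefficient of each $z(e)$ vanishes by the equation of $e$. For $x\ge0$ it follows that
$$\pi\sum_{q\text{ horizontal}}x_q=\sum_q\alpha(q)x_q\ge\frac{\pi}{K}\sum_q x_q.$$
This is (1). If $x$ is the quadrilateral vector of a closed normal surface $S$, then the middle sum equals $-\pi\chi(S)$ (see \cite[Section 3]{hrst}), giving (2).
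\end{proof}


\section{Veering triangulations that force a small angle}\label{sec:examples}

This section is devoted to the following result.

\begin{sharp_thm}
For each $d\ge 3$ there is a layered veering triangulation $\tri_d$, with largest one-sided degree $d$ and largest edge degree $d+4$, on which every generalised angle structure has an angle at most $\pi/(2d^2-7d+9)$.
\end{sharp_thm}

Again put $m=d-2$. In Section~\ref{sec:main}, the estimate for the angle at the $\pi$--edges is tight when all four $0$--edges have $w=m^2$. We will therefore build a triangulation containing a hinge $h$ with an $m\times m$ rectangle at each of its $0$--edges.

\subsection{Gluing by two permutations}

Take a tetrahedron with vertices $0,1,2,3$, whose $\pi$--edges are the {\bf top} edge $03$ and the {\bf bottom} edge $12$. Give $02$, $13$, $12$ one colour and $01$, $23$ the other. The colour of $03$ then makes the tetrahedron a square or a hinge. (Such vertex orders correspond to the edge-orientations of \cite{parlak}.) Name its faces as follows.
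\begin{center}
\begin{tabular}{r|cccc}
 & lower $\ph$ & lower $\psi$ & upper $\ph$ & upper $\psi$\\ \hline
square & $012$ & $123$ & $013$ & $023$\\
hinge & $012$ & $123$ & $023$ & $013$
\end{tabular}
\end{center}
The minor edge joins the first two vertices of each $\ph$--face, and the last two vertices of each $\psi$--face.

Let $X$ be a finite set, each element of which is declared to be a square or a hinge. Let $\ph$ and $\psi$ be permutations of $X$, written on the right, each of whose cycles contains a hinge. For each $T\in X$ take two tetrahedra of the declared kind, one in each colouring. Glue the upper $\ph$--face of each copy of $T$ to the lower $\ph$--face of a copy of $T\ph$, preserving the order of the vertices. Exactly one choice of copy matches the colours, and we use that one. Do the same for $\psi$, and call the result $\tri(X)$.

We follow the top edge of $T$ through the upper $\ph$--face. It becomes the edge $02$ of $T\ph$.
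\begin{itemize}
\item If $T\ph$ is a square, then the edge next becomes the bottom edge of $T\ph\psi$. Put $k=1$.
\item If $T\ph$ is a hinge, let $k\ge2$ be least such that $T\ph^k$ is a hinge. The edge becomes $01$ in each of $T\ph^2,\dots,T\ph^k$, and then the bottom edge of $T\ph^k\psi$.
\end{itemize}
Call $T\ph,\dots,T\ph^k$ the {\bf $\ph$--side} of $T$, and put $\lambda(T)=T\ph^k\psi$. Exchanging $\ph$ and $\psi$ defines the {\bf $\psi$--side} and an element $\rho(T)$. On the $\psi$--side the edge appears first as $13$ and afterwards as $23$.

\begin{lemma}\label{lem:gluing}
If $\lambda=\rho$, then each component of $\tri(X)$ is a veering triangulation. The edges of $\tri(X)$ correspond bijectively to the top edges of its tetrahedra, and their sides are the $\ph$--sides and $\psi$--sides.
\end{lemma}

\begin{proof}
Start at the top edge of a copy of $T$. Both sides lead to the bottom edge of $\lambda(T)=\rho(T)$, and they reach the same copy since the colour of the edge is preserved. They arrive through the two different lower faces. So the edge closes up with exactly two $\pi$ angles. Since every cycle contains a hinge, any edge of any tetrahedron can be followed backwards to a top edge, so there are no other edges.

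No edge is identified with itself in reverse, because the gluings preserve vertex orders. The $\pi$--edge joins the first and last vertices in an upper face but not in a lower face. So by Lemma~\ref{lem:face}, the orientations that make the tetrahedra veering are coherent. The vertex links are thus closed orientable surfaces, and the angle sums show that they have Euler characteristic zero.
\end{proof}

\subsection{The construction}

Put $N=2m$ and $n=N+3$. Let $F_k$, for $k\in\ZZ$, be the Fibonacci numbers, with $F_0=0$ and $F_{-1}=F_1=1$. Recall that $F_{k+n}\equiv F_{n+1}F_k \pmod{F_n}$, and that $F_{n+1}$ is coprime to $F_n$. Let $X_0$ be the quotient of $(\ZZ/F_n)\times\ZZ$ by $(g,k)\sim(F_{n+1}g,\,k+n)$. We call $k \bmod n$ the {\bf level} of $(g,k)$. The formulae
$$(g,k)\ph_0=(g,k+1),\quad (g,k)\psi_0=(g+F_{k+1},k+1),\quad (g,k)\iota=(F_{k+2}-g,k)$$
define permutations of $X_0$. They satisfy $\iota^2=1$, $\psi_0=\iota\ph_0\iota$ and
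\begin{equation}\label{eq:relation}
\ph_0^2\psi_0=\psi_0^2\ph_0.
\end{equation}
Declare all elements of $X_0$ to be hinges. For $j\in\ZZ/n$ put
$$x_j=(0,j),\quad y_j=(F_{j+2},j),\quad u_j=(F_{j+1},j+1),\quad v_j=(F_{j+2},j+1).$$
Then $\iota$ exchanges $x_j$ with $y_j$ and $u_j$ with $v_j$, and
$$x_j\ph_0=x_{j+1},\qquad y_j\ph_0=v_j,\qquad v_j\ph_0=u_{j+1}.$$
Also $x_{-2}=y_{-2}$ and $u_0=v_0$, and $\ph_0$ contains the two strings
\begin{equation}\label{eq:old}
x_N\to x_{-2}\to x_{-1}\to x_0\to x_1,\qquad v_N\to y_{-1}\to y_0\to u_0\to u_1.
\end{equation}
The six interior terms of these strings form an $\iota$--invariant set. They and the $8m$ elements $x_j,y_j,u_j,v_j$ with $1\le j\le N$ are all distinct. Indeed, at a level $k$ with $2\le k\le N$ their first coordinates are $0<F_k<F_{k+1}<F_{k+2}$, all less than $F_n$. At each of the levels $-1$ and $0$ they are $0,1$; at level $1$ they are $0,1,2$; and at level $n-2$ they are $0,F_{n-2},F_{n-1}$.

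Form $X$ from $X_0$ by deleting these six interior terms and adding
\begin{itemize}
\item three hinges $h$, $f_0$, $f_{m+1}$;
\item squares $f_1,\dots,f_m$, and squares $s^k_{i,j}$ for $k\in\{0,1\}$ and $1\le i,j\le m$.
\end{itemize}
Define $\ph$ from $\ph_0$ by replacing the strings \eqref{eq:old} with
$$x_N\to h\to u_1,\qquad v_N\to f_0\to f_1\to\dots\to f_{m+1}\to x_1,$$
and replacing the arrows from $y_1,\dots,y_N$ with
$$y_{2j-k}\to s^k_{1,j}\to s^k_{2,j}\to\dots\to s^k_{m,j}\to v_{2j-k}.$$
Extend $\iota$ so that it fixes $h$ and each $f_i$, and exchanges $s^k_{i,j}$ with $s^k_{j,i}$. Put $\psi=\iota\ph\iota$. Then $\ph$ and $\psi$ are permutations of $X$, and each of their cycles contains a hinge.

Let $Z\subset X$ consist of all the $s^k_{i,j}$, all of $f_0,\dots,f_{m+1}$, and the $x_j,y_j$ with $1\le j\le N$. Thus $|Z|=2m^2+5m+2$.

\begin{table}[htb]
\caption{The top edges of the elements of $Z$. Here $p=2i-k$. The remaining elements of $Z$ are obtained by applying $\iota$, which exchanges the two sides.\newline}
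\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
$T$ & $\ph$--side & $\psi$--side & $\lambda(T)=\rho(T)$\\ \hline
$s^k_{i,j}$ \ ($i,j<m$) & $s^k_{i+1,j}$ & $s^k_{i,j+1}$ & $s^k_{i+1,j+1}$\\
$s^k_{i,m}$ \ ($i<m$) & $s^k_{i+1,m}$ & $u_p,\ v_{p+1}$ & $u_{p+2}$\\
$s^1_{m,m}$ & $v_{N-1},\ u_N$ & $u_{N-1},\ v_N$ & $f_0$\\
$s^0_{m,m}$ & $v_N,\ f_0$ & $u_N,\ f_0$ & $f_1$\\
$x_p$ \ ($1\le i<m$) & $x_{p+1},\ x_{p+2}$ & $s^k_{i,1}$ & $s^k_{i+1,1}$\\
$x_{N-1}$ & $x_N,\ h$ & $s^1_{m,1}$ & $v_1$\\
$x_N$ & $h,\ u_1$ & $s^0_{m,1}$ & $v_2$\\
$f_i$ \ ($0\le i<m$) & $f_{i+1}$ & $f_{i+1}$ & $f_{i+2}$\\
$f_m$ & $f_{m+1},\ x_1$ & $f_{m+1},\ y_1$ & $s^1_{1,1}$\\
$f_{m+1}$ & $x_1,\ x_2$ & $y_1,\ y_2$ & $s^0_{1,1}$\\ \hline
\end{tabular}
\label{table:edges}
\end{table}

\begin{lemma}\label{lem:veering}
We have $\lambda=\rho$ on $X$. The largest one-sided degree in $\tri(X)$ is $m+2$ and the largest edge degree is $m+6$. Both are attained at the top edge of $v_N$.
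\end{lemma}

\begin{proof}
For $T\in Z$, the two sides are read off from the definitions of $\ph$ and $\psi$, and are listed in Table~\ref{table:edges}.

Let $T\notin Z$. Put $T_0=u_0$ if $T=h$, and $T_0=T$ otherwise. Then $T_0\in X_0$ is not $x_j$ or $y_j$ for any $j\in\ZZ/n$. We claim that
$$\lambda(T)=T_0\ph_0^2\psi_0,$$
where $x_{-2}$ is to be read as $h$ if it occurs on the right.

Put $T_1=T_0\ph_0$ and $T_2=T_0\ph_0^2$. The $x_j$ form an orbit of $\ph_0$, so neither $T_1$ nor $T_2$ is among them. If $T_1$ or $T_2$ has been deleted, then the second string of \eqref{eq:old} shows that $T_0\in\{y_N,v_N,y_{-1},y_0\}$, and so $T=v_N$. In this case the $\ph$--side is $f_0,\dots,f_{m+1}$, and $\lambda(T)=y_1=y_0\psi_0$ as claimed.

Otherwise $T\ph=T_1$, and the next hinge along $\ph$ is $T_2$. So $\lambda(T)=T_2\psi$. Among the surviving elements of $X_0$, the maps $\psi$ and $\psi_0$ differ only at $x_1,\dots,x_N$, $u_N$ and $y_N$. We have $T_2\ne u_N$ because $T_0\neq y_{N-1}$. At $y_N$ the only difference is that $h$ replaces $x_{-2}$. This proves the claim. Applying $\iota$ gives $\rho(T)=T_0\psi_0^2\ph_0$ with the same convention, and so $\lambda(T)=\rho(T)$ by \eqref{eq:relation}.

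All sides in Table~\ref{table:edges} have length at most two. For $T\notin Z$, the $\ph$--side has length $m+2$ if $T\ph\in\{y_1,\dots,y_N,f_0\}$, and length two otherwise. The $\psi$--side has length $m+2$ if $T\psi\in\{x_1,\dots,x_N,f_0\}$, and length two otherwise. It remains to see that the two sides are never both long. If $T\ph=f_0$, then $T=v_N$ and $T\psi$ is a surviving element of level $n-1$, so the $\psi$--side has length two. The case $T\psi=f_0$ is symmetric. In the remaining case, comparing levels gives $T\ph=y_j$ and $T\psi=x_j$ for some $1\le j\le N$. Then $F_n$ divides $F_j+F_{j+2}$, which is impossible since $0<F_j+F_{j+2}\le F_{n-3}+F_{n-1}<F_n$.
\end{proof}

The loop $h,u_1,v_2,u_3,\dots,v_N,f_0,\dots,f_{m+1},x_1,\dots,x_N,h$ passes upwards through $4m+3$ hinges. The colour of the major edges changes at each hinge, so this loop joins the two copies of $h$. Hence one component of $\tri(X)$ contains both copies of every element occurring in Table~\ref{table:edges} or in its image under $\iota$. We define $\tri_d$ to be this component.

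\begin{lemma}\label{lem:layered}
The triangulation $\tri_d$ is layered.
\end{lemma}

\begin{proof}
Let $L\subset X$ consist of $f_0$ and the surviving elements of level $n-1$. Let $\Sigma$ be the set of upper faces of the copies of elements of $L$. Each edge meets the same number of faces of $\Sigma$ on its two sides, and this number is zero or one. For $T\in Z$ this can be seen in Table~\ref{table:edges}, where the only element of $L$ to occur is $f_0$. For $T\notin Z$, the proof of Lemma~\ref{lem:veering} shows that on either side the number is one exactly when $T_0$ has level $n-3$, $n-2$ or $n-1$. So the faces of $\Sigma$ fit together to form an ideally triangulated surface.

Write each surviving element of $X_0$ outside $L$ as $(g,k)$, with $0\le k\le n-2$ and $0\le g<F_n$. Call it \emph{late} if $0<g<F_{k+2}$, and \emph{early} otherwise. For $1\le j\le N$, the elements $x_j,y_j$ are early and $u_j,v_j$ are late. Both $\ph$ and $\psi$ take a late element to a late element or into $L$. Now list $X$ as follows: $f_1,\dots,f_{m+1}$; the early elements by increasing level; the $s^k_{i,j}$ by increasing $i+j$; then $h$; the late elements by increasing level; and finally $L$. Every $T\notin L$ precedes both $T\ph$ and $T\psi$.

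Cut along $\Sigma$ and stack the tetrahedra on it in this order. Each is attached along its two lower faces, and so performs a diagonal exchange. The surface reached at the end is $\Sigma$ again.
\end{proof}

\subsection{The small angle}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:gluing}, \ref{lem:veering} and \ref{lem:layered}, only the statement about angles remains. Mark the $2|Z|$ edges of $\tri_d$ that are top edges of copies of elements of $Z$. In each line of Table~\ref{table:edges} or of its image under $\iota$, the marked edge is $03$ in $T$ and $12$ in $\lambda(T)$. It is $02$ and then $01$ along the $\ph$--side, and $13$ and then $23$ along the $\psi$--side. Collecting these occurrences gives the following list; no other tetrahedron has a marked edge.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
tetrahedra & marked edges\\ \hline
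$s^k_{i,j}$ and $f_1,\dots,f_{m+1}$ & $02,\ 13,\ 03,\ 12$\\
$f_0$ & $01,\ 23,\ 03,\ 12$\\
$h$ & $01,\ 23,\ 02,\ 13$\\
$x_1,\dots,x_N$ & $01,\ 02,\ 03$\\
$u_1,\dots,u_N$ & $01,\ 12,\ 13$\\
$v_1,\dots,v_N$ & $02,\ 12,\ 23$\\
$y_1,\dots,y_N$ & $03,\ 13,\ 23$
\end{tabular}
\end{center}
Put $J=2m^2+m+3=2d^2-7d+9$. The first three lines account for $2J$ tetrahedra of $\tri_d$. In each, the marked edges are the four edges met by one quadrilateral type; call these types $q_1,\dots,q_{2J}$. The last four lines account for $16m$ tetrahedra. In each, the marked edges are the three edges at one vertex.

Let $\alpha$ be any generalised angle structure. Summing its angles around all the marked edges gives
$$4\pi|Z|=16m\pi+\sum_{i=1}^{2J}2\bigl(\pi-\alpha(q_i)\bigr).$$
Since $|Z|=J+4m-1$, this reduces to
$$\sum_{i=1}^{2J}\alpha(q_i)=2\pi.$$
Hence $\alpha(q_i)\le\pi/J$ for some $i$.
\end{proof}

Corollary~\ref{cor:constant} now follows, since $2d^2-6d+6\le 2d^2$ and $(2d^2-7d+9)/d^2\to2$.

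To finish the proof of Corollary~\ref{cor:normal}, note that the $2J$ quadrilaterals and $16m$ triangles spanned by the marked edges form a closed embedded normal surface $S$, meeting each marked edge once. The last displayed equation says that $\chi(S)=-2$. Taking $\alpha=\alpha_0$ in it shows that exactly two of the $2J$ quadrilaterals are horizontal. So $S$ violates both parts of that corollary for any constant less than $J$.

\begin{rmk}
Inserting squares along an annulus of faces, as we did with $f_1,\dots,f_m$, is an instance of the veering Dehn surgery of Schleimer and Segerman, and of Tsang's closely related horizontal surgery~\cite{tsang}. Those operations also suggested the insertion of the rectangles $(s^k_{i,j})$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{agol}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, in Topology and geometry in dimension three, Contemp. Math. 560 (2011), 1--17.

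\bibitem{fg}
D.~Futer and F.~Gu\'eritaud, \emph{Explicit angle structures for veering triangulations}, Algebr. Geom. Topol. 13 (2013), 205--235.

\bibitem{gueritaud}
F.~Gu\'eritaud, with an appendix by D.~Futer, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, Geom. Topol. 10 (2006), 1239--1284.

\bibitem{his}
C.~D.~Hodgson, A.~Issa and H.~Segerman, \emph{Non-geometric veering triangulations}, arXiv:1406.6439.

\bibitem{hrst}
C.~D.~Hodgson, J.~H.~Rubinstein, H.~Segerman and S.~Tillmann, \emph{Veering triangulations admit strict angle structures}, Geom. Topol. 15 (2011), 2073--2089.

\bibitem{lackenby}
M.~Lackenby, \emph{Taut ideal triangulations of 3-manifolds}, Geom. Topol. 4 (2000), 369--395.

\bibitem{lmt}
M.~Landry, Y.~N.~Minsky and S.~J.~Taylor, \emph{A polynomial invariant for veering triangulations}, arXiv:2008.04836.

\bibitem{parlak}
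A.~Parlak, \emph{The taut polynomial and the Alexander polynomial}, arXiv:2101.12162.

\bibitem{tsang}
C.~C.~Tsang, \emph{Veering branched surfaces, surgeries, and geodesic flows}, New York J. Math. 29 (2023).

\end{thebibliography}

\end{document}
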